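\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diver}{div}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title[Stable minimal submanifolds of homogeneous spheres]{Stable minimal submanifolds of homogeneous spheres and the Lawson--Simons conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lawson--Simons conjecture is proved for homogeneous manifolds, in every dimension and codimension, and the optimal constant is found: a homogeneous sphere with pinching greater than $1/5$ has no stable compact minimal submanifolds, and not even stable varifolds. Moreover, a complex, quaternionic or octonionic Berger sphere with parameter $t>0$ has stable ones if and only if $t\le 1/2$, and in the last two families they are classified at the critical parameter of each dimension. Finally, the conjecture is proved for arbitrary metrics in dimension three, one-sided immersions included.
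\end{abstract}

\maketitle

\section{Introduction}

Positive curvature tends to make minimal submanifolds unstable. J.~Simons \cite{S} showed that the round sphere has no stable compact minimal submanifolds. H.~B.~Lawson and J.~Simons \cite{LS} extended this fact to currents and varifolds, and conjectured that it remains true in every compact, simply connected, strictly $1/4$-pinched manifold. The projective spaces, whose stable submanifolds were determined in \cite{LS} and by Y.~Ohnita \cite{O}, explain the constant.

Among the partial answers, we mention those for minimal two-spheres (Y.~Aminov \cite{A}, M.~Micallef and J.~D.~Moore \cite{MM}), for pinching close enough to $1$ (R.~Howard \cite{H}), for pinched hypersurfaces of Euclidean space (Z.~Hu and G.~Wei \cite{HW}) and, in a range of dimensions, for conformally round metrics (G.~Franz and F.~Trinca \cite{FT}). In the opposite direction, F.~Torralbo and F.~Urbano \cite{TU} found that the Berger sphere $\Sp^{2n+1}_\tau$, $0<\tau\le1$, contains stable submanifolds exactly when $\tau^2\le1/2$. At $\tau^2=1/2$ the sectional curvature ranges over $[1/2,5/2]$, so the pinching is $1/5$.

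In this paper we consider all the homogeneous metrics on spheres. Besides the metrics of \cite{TU}, they include a three-parameter family on each $\Sp^{4n+3}$ and a family on $\Sp^{15}$. The index of some particular submanifolds of these spaces has been computed recently in \cite{LL,Si}. Our main result, Theorem~\ref{thm:hom} and Corollary~\ref{cor}, says that no homogeneous sphere improves on the example above:

\begin{quote}\it
A homogeneous sphere with pinching greater than $1/5$ has no stable compact minimal submanifolds and no stable varifolds. The constant $1/5$ is optimal. In particular, the Lawson--Simons conjecture holds for homogeneous manifolds.
\end{quote}

Let $\Sp^N_t$ be the sphere obtained by multiplying by $t>0$ the metric of the fibres of a Hopf fibration, and let $k\in\{1,3,7\}$ be the dimension of these fibres. For these metrics no curvature assumption is needed. Theorem~\ref{thm:berger} can be summarized as follows:

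\begin{quote}\it
If $l=\min\{d,k\}$ and $t>l/(d+l)$, then $\Sp^N_t$ has no stable $d$-dimensional varifolds. If $t=l/(d+l)$ and $k>1$, the only stable compact minimal $d$-dimensional submanifolds are the unit spheres of quaternionic subspaces ($k=3$) and the fibres ($k=7$).
\end{quote}

For $k=1$ and $t=\tau^2\le1$, the first assertion is proved for submanifolds in \cite{TU}. The statement also covers large values of $t$, where the Ricci curvature takes arbitrarily negative values.

Following the method of \cite{S,LS}, we average the second variation over a finite-dimensional space of vector fields. For $\Sp^N_t$ we use fields that come from the hyperbolic space over $\mathbb C$, $\mathbb H$ or $\mathbb O$. For the three-parameter family we use the conformal fields, as \cite{TU} does for $k=1$. In both cases we obtain an exact formula for the average on every tangent plane.

In dimension three the classical arguments leave out the one-sided immersed surfaces. In Theorem~\ref{thm:three} we combine an area estimate going back to M.~Ross \cite{Ross} with the monotonicity formula, and prove:

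\begin{quote}\it
A compact, simply connected, strictly $1/4$-pinched three-manifold has no stable compact immersed minimal submanifolds.
\end{quote}

We do not settle the conjecture for general metrics in dimension four or higher.

\section{The homogeneous spheres}

Let $\K=\mathbb C$, $\mathbb H$ or $\mathbb O$, let $i_1,\dots,i_k$ be an orthonormal basis of its imaginary part, and let $\Sp^N$ be the unit sphere of $\K^{n+1}$, with $n=1$ if $\K=\mathbb O$. The Euclidean metric is denoted by $\langle\cdot,\cdot\rangle$. Left multiplication by $i_r$ is denoted by $J_r$; these maps are anticommuting orthogonal complex structures.

The fibres of the Hopf fibration are the unit spheres of the lines $\K z$. When $\K=\mathbb O$, the lines are $\{(w,wm):w\in\mathbb O\}$, $m\in\mathbb O$, and $0\times\mathbb O$. For $n\ge1$ the base is $\mathbb{CP}^n$, $\mathbb{HP}^n$ or $\Sp^8$, with maximal curvature $4$. The group $G=U(n+1)$, $Sp(n+1)$ or $\mathrm{Spin}(9)$ preserves the fibration and is transitive on the unit horizontal vectors.

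For $n\ge1$ and $t>0$, the \emph{Berger sphere} $\Sp^N_t$ is $\Sp^N$ with the metric
\[
g_t(u,u)=t|u^{\mathcal V}|^2+|u^{\mathcal H}|^2,
\]
where $\mathcal V$ and $\mathcal H$ indicate vertical and horizontal components. For $\K=\mathbb H$ and $n\ge0$ there are also the metrics
\begin{equation}\label{eq:three}
g_{\mathbf t}(u,u)=|u|^2-\sum_{r=1}^3(1-t_r)\langle J_rx,u\rangle^2,\qquad u\in T_x\Sp^{4n+3},\quad 0<t_1\le t_2\le t_3 .
\end{equation}
By the classification of transitive actions on spheres, every homogeneous metric on a manifold homeomorphic to a sphere is homothetic to the round metric, to some $g_t$ or to some $g_{\mathbf t}$ (see \cite{Z,VZ}).

In all cases the fibres are totally geodesic. If $n\ge1$ and $X$ is horizontal, O'Neill's formulas give the sectional curvatures
\begin{equation}\label{eq:K1}
K(X,J_rx)=t_r,\qquad K(X,J_rX)=4-3t_r
\end{equation}
at $x=(1,0,\dots,0)$, where $t_r=t$ for $g_t$. The fibres of $g_{\mathbf t}$ carry left invariant metrics of $\Sp^3$, so $K_{12}=K(J_1x,J_2x)$ is given by
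\begin{equation}\label{eq:K2}
t_1t_2t_3\,K_{12}=-3t_3^2+2t_3(t_1+t_2)+(t_1-t_2)^2,
\end{equation}
and $K_{13}$, $K_{23}$ are obtained by permuting the indices (see \cite{VZ}).

The \emph{pinching} of a compact manifold of positive curvature is $\min K/\max K$. We will use the following consequences of the pinching hypothesis.

\begin{lemma}\label{lem:pinch}
Suppose that $g_t$ or $g_{\mathbf t}$ has positive curvature and pinching greater than $1/5$.
\begin{enumerate}[(i)]
\item If $n\ge1$, then $1/2<t_r<5/4$ for every $r$.
\item If $n\ge1$ and $t_1<1<t_3$, then $\varepsilon=t_3-1$ and $\beta=(1-t_1)/t_1$ satisfy $\varepsilon<\frac34(1-\beta)$.
\item If $n=0$ and the metric is scaled so that $t_3=1$, then $t_2+t_3<4t_1$ and $1/t_1+1/t_2<4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) From \eqref{eq:K1} we have $5t_r>4-3t_r$ and $5(4-3t_r)>t_r$.

(ii) By \eqref{eq:K2},
\[
t_1t_3K_{12}=t_2+2(t_3-t_1)-\frac{(t_3-t_1)(t_1+3t_3)}{t_2},
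\]
which increases with $t_2$. Hence $K_{12}\le t_1/t_3^2$. As $5K_{12}>4-3t_1$, we get $t_3^2<5t_1/(4-3t_1)$, and so
\[
\varepsilon<\frac{t_3^2-1}{2}<\frac{2(2t_1-1)}{4-3t_1}.
\]
If $t_1\le3/5$, the last number is less than $\frac34(2t_1-1)/t_1=\frac34(1-\beta)$. If $t_1\ge3/5$, then $\frac34(1-\beta)\ge\frac14>\varepsilon$.

(iii) If $t_2+t_3\ge4t_1$, then \eqref{eq:K2} gives
\[
t_1t_2t_3K_{23}\ge5t_1^2,\qquad t_1t_2t_3(K_{12}+K_{13})=2t_1^2-2(t_2-t_3)^2\le2t_1^2,
\]
and the pinching is at most $1/5$. This proves the first inequality. Moreover $0<t_1t_2K_{12}\le4t_2-3$, so $t_2>3/4$. Therefore
\[
\frac1{t_1}+\frac1{t_2}<\frac4{1+t_2}+\frac1{t_2}<\frac{16}7+\frac43<4.\qedhere
\]
\end{proof}

\section{Minimal submanifolds in the homogeneous spheres}

Submanifolds will be immersed, connected and without boundary, with dimension $0<d<N$ and codimension $q=N-d$. A compact minimal submanifold is \emph{stable} if the second variation of its volume is non-negative.

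Given a vector field $X$ and a tangent $d$-plane $\Pi$, let $\Jac_X(s)$ be the factor by which the flow of $X$ at time $s$ multiplies the volume element of $\Pi$. A \emph{$d$-varifold} is a non-zero finite measure $\mu$ on the bundle of tangent $d$-planes. As in \cite{LS}, it is \emph{stable} if
\[
\int\Jac_X'(0)\,d\mu=0\quad\text{and}\quad\int\Jac_X''(0)\,d\mu\ge0\qquad\text{for every }X.
\]
Every stable compact minimal submanifold defines a stable varifold.

Let $a\mapsto X_a$ be a linear map from $\mathbb R^{N+1}$ to the vector fields of $\Sp^N$. The number $\Jac''_{X_a}(0)$ is quadratic in $a$, since it is computed from the first two Lie derivatives of the metric. So its sum $T_X(\Pi)$ over an orthonormal basis does not depend on the basis, which may be adapted to $\Pi$. A stable varifold satisfies
\begin{equation}\label{eq:avg}
\int T_X\,d\mu\ge0 .
\end{equation}
We will use the fields
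\[
X_a(x)=a-\langle a,x\rangle x,\qquad Z_a=X_a+X_a^{\mathcal V}.
\]

We begin with the examples. A \emph{linear sphere} is the unit sphere of a proper non-zero $\K$-subspace $W$ of $\K^{n+1}$. For $\K=\mathbb O$ this means a fibre. The case $k=1$, $t\le1$ of the next result is in \cite{TU}.

\begin{proposition}\label{prop:linear}
A linear sphere $\Sigma^d$ of $\Sp^N_t$ is minimal, and it is stable if and only if $t\le k/(d+k)$.
\end{proposition}

\begin{proof}
If $\K=\mathbb O$ we may assume $W=\mathbb O\times0$. Normal fields are maps $V:\Sigma\to W^\perp$, and we consider the variation $(x+sV)/|x+sV|$.

Let $\Gamma$ be the Gram matrix of the tangential components, in the round metric, of an orthonormal vertical frame. The volume element of $g_t$ is $\det(I-(1-t)\Gamma)^{1/2}$ times the round one. Along the variation, the normal components of the frame are $s\zeta_r+O(s^2)$, where
\[
\zeta_r=P_rV-dV(i_rx),\qquad P_rV=\begin{cases}i_rV&\text{if }\K=\mathbb C,\mathbb H,\\ (i_rx)(\bar xV)&\text{if }\K=\mathbb O.\end{cases}
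\]
Hence the first variation vanishes, and the second one is $t^{k/2}\mathcal Q(V)$, with
\[
\mathcal Q(V)=\int_\Sigma|dV|^2-d|V|^2+\frac{1-t}{t}\sum_{r=1}^k|\zeta_r|^2
\]
computed in the round metric.

Write $V=V_0+V_1$, where $V_0$ is constant and $V_1$ has mean zero. Each $P_r$ is an isometry, the field $i_rx$ is divergence free, and $P_rV_0$ is constant along its integral curves. So $\mathcal Q(V)=\mathcal Q(V_0)+\mathcal Q(V_1)$. Now
\[
\mathcal Q(V_0)=\Bigl(k\,\frac{1-t}t-d\Bigr)\int_\Sigma|V_0|^2,
\]
and $\mathcal Q(V_1)\ge0$ when $t\le1$, because the first eigenvalue of $\Sp^d$ is $d$. The result follows.
\end{proof}

Next we compute the two averages. For a $d$-plane $\Pi$ of $\Sp^N_t$, let
\[
v=\sum_{i=1}^dt\,|u_i^{\mathcal V}|^2,
\]
where $\{u_i\}$ is a $g_t$-orthonormal basis of $\Pi$. Then $0\le v\le\min\{d,k\}$. Moreover, $v=d$ exactly when $\Pi$ is vertical, and $v=k$ exactly when $\Pi$ contains the vertical space.

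\begin{proposition}\label{prop:Z}
In $\Sp^N_t$, with $t_*=\min\{t,1\}$, we have
\[
T_Z(\Pi)\le-\Bigl(d-\frac{1-t_*}{t_*}\,v\Bigr)(q+k-v).
\]
\end{proposition}

\begin{proof}
Let $h=N-k$. We may assume that $\Pi$ is tangent at $x=(1,0,\dots,0)$. For a vertical vector $U=\omega x$, $\omega\in\operatorname{Im}\K$, and a horizontal vector $Y$, put $J_UY=\omega Y$. This is O'Neill's tensor of the round metric, so it is invariant under $G$. It is given by the same formula at $(0,1,0,\dots,0)$.

Diagonalizing the vertical part of $g_t$ on $\Pi$, we obtain a $g_t$-orthonormal basis $u_i=U_i+Y_i$ in which the vertical vectors $U_i$ are pairwise orthogonal, and so are the horizontal vectors $Y_i$. Put $\alpha_i=t|U_i|^2=1-|Y_i|^2$, so that $v=\sum\alpha_i$.

If $a=(1,0,\dots,0)$ and $z=(z_0,z')$, the projection of $a$ onto the line through $z$ is $\bar z_0z$. Hence $Z_a(z)=a-z_0z$, and the flow of $Z_a$ is
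\[
\psi_s(z)=(\cosh s+z_0\sinh s)^{-1}(z_0\cosh s+\sinh s,\ z').
\]
This is also valid for octonions, because two of them generate an associative algebra. Since $G$ acts by isometries and $a\mapsto Z_a$ is equivariant, this formula describes the flow for every unit vector $a$. We use a basis formed by $x$, by $k$ vertical vectors and by $h$ horizontal ones.

If $a=x$, then $d\psi_s$ multiplies vertical vectors by $e^{-2s}$ and horizontal ones by $e^{-s}$. So
\[
\Jac''(0)=(d+v)^2+2\sum_i\alpha_i(1-\alpha_i).
\]

If $a$ is vertical, we move it to $(1,0,\dots,0)$. Then $x$ goes to $(z_0,0)$, with $z_0$ imaginary. The map $d\psi_s$ preserves the vertical and horizontal spaces, and multiplies lengths in them by $(\cosh2s)^{-1}$ and $(\cosh 2s)^{-1/2}$ respectively. So $\Jac''(0)=-2(d+v)$.

If $a$ is horizontal, we move $(a,x)$ to the first two coordinate vectors. Let $R_s\in G$ be the real rotation of these two coordinates that takes $x$ to $\psi_s(x)$. Differentiating $\psi_s$ we get
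\[
d\psi_s(U+Y)=\sech s\;R_s\bigl(\sech s\;U+Y-\tanh s\;J_Ua\bigr).
\]
Hence the Gram matrix of the vectors $d\psi_s(u_i)$ is
\[
\sech^2s\,\Bigl(I-2\tanh s\;S+\tfrac{1-t}{t}\tanh^2s\;\mathrm{diag}(\alpha_i)\Bigr),
\]
where $S_{ij}=-\frac12\langle a,J_{U_i}Y_j+J_{U_j}Y_i\rangle$. Therefore
\[
\Jac''(0)=-d+\tfrac{1-t}t\,v+(\tr S)^2-2|S|^2 .
\]
Let $w_i=J_{U_i}Y_i$. For $i\ne j$ the maps $J_{U_i}$ and $J_{U_j}$ anticommute, so $\langle J_{U_i}Y_j,J_{U_j}Y_i\rangle=-\langle w_i,w_j\rangle$. Summing over the horizontal vectors $a$,
\[
\sum_a\bigl((\tr S)^2-2|S|^2\bigr)=-\frac{v(d-v)}t+2\sum_{i\ne j}\langle w_i,w_j\rangle .
\]

Adding the three contributions, and writing $v'=k-v$, we arrive at
\[
T_Z(\Pi)=-(d+v)(q+v')+\frac{v(q-v')}t+2\sum_i\alpha_i(1-\alpha_i)+2\sum_{i\ne j}\langle w_i,w_j\rangle .
\]
Here $q-v'=h-\sum|Y_i|^2\ge0$ and $|w_i|^2=\alpha_i(1-\alpha_i)/t$. At most $k$ of the $\alpha_i$ are non-zero. So, by the Cauchy--Schwarz inequality, the last two terms add up to at most
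\[
\frac2{t_*}\Bigl(\sum_i\sqrt{\alpha_i(1-\alpha_i)}\Bigr)^2\le\frac{2vv'}{t_*}.
\]
Thus $T_Z(\Pi)\le-(d+v-v/t_*)(q+v')$, which is the assertion.
\end{proof}

Now let $\Pi$ be a $d$-plane of $(\Sp^{4n+3},g_{\mathbf t})$ at $x$, and let $P$ be the Euclidean projection onto $\Pi$. We define
\[
p_r=PJ_rx,\qquad\Gamma=(\langle p_r,p_j\rangle),\qquad E=\mathrm{diag}(1-t_r),\qquad B=(I-E\Gamma)^{-1}E .
\]
The matrix $B$ exists, because $\det(I-E\Gamma)^{1/2}$ is the ratio between the two volume elements of $\Pi$, and it is symmetric. Also
\begin{equation}\label{eq:Gamma}
0\le\Gamma\le I,\qquad\tr\Gamma\le d,\qquad\tr(I-\Gamma)\le q .
\end{equation}

\begin{proposition}\label{prop:X}
Let $b=\tr B\Gamma$ and $b'=\tr B(I-\Gamma)$. Then
\begin{equation}\label{eq:TX}
T_X(\Pi)=-q(d-b)-(d+b)b'+c ,
\end{equation}
where $c=0$ if $n=0$, and in general
\begin{equation}\label{eq:c}
c\le\tfrac43\,\tr(|B|\Gamma)\,\tr\bigl(|B|(I-\Gamma)\bigr),\qquad |B|=(B^2)^{1/2}.
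\end{equation}
\end{proposition}

\begin{proof}
The flow of $X_x$ fixes $x$, with differential $e^{-s}I$. It contributes $d^2$.

Let $a$ be a unit vector orthogonal to $x$. The flow of $X_a$ moves $x$ to $\cos\theta\,x+\sin\theta\,a$, where $\tan\theta=\sinh s$, so that $\theta=s+O(s^3)$. Its differential at $x$ is $\cos\theta$ times the round parallel transport along this circle. Pulling back by the parallel transport, the vectors $p_r$ become
\[
p_r(\theta)=\cos\theta\;p_r+\sin\theta\;PJ_ra+(1-\cos\theta)\langle J_rx,a\rangle Pa .
\]
If $\Gamma(\theta)$ is their Gram matrix, then
\[
\Jac=\cos^d\theta\,\Bigl(\frac{\det(I-E\Gamma(\theta))}{\det(I-E\Gamma)}\Bigr)^{1/2},
\]
and so
\begin{equation}\label{eq:jac}
\Jac''(0)=-d-\tfrac12\tr B\Gamma''+\tfrac14(\tr B\Gamma')^2-\tfrac12\tr(B\Gamma')^2 .
\end{equation}
We sum this expression over an orthonormal basis of $x^\perp$. From
\[
\sum_ap_r''=-(N-1)p_r,\qquad\sum_a\langle PJ_ra,PJ_ja\rangle=d\,\delta_{rj}-\Gamma_{rj},
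\]
we get $\sum_a\Gamma''=2dI-2N\Gamma$. Thus the second term of \eqref{eq:jac} contributes $Nb-d\tr B=qb-db'$.

For the last two terms we change the orthonormal basis $i_1,i_2,i_3$ so that $B=\mathrm{diag}(B_r)$. We have $\Gamma'_{rj}=-\langle a,J_jp_r+J_rp_j\rangle$, and
\[
|J_jp_r+J_rp_j|^2=\Gamma_{rr}+\Gamma_{jj}-2\langle J_rp_r,J_jp_j\rangle\qquad(r\ne j).
\]
Hence the sum of these two terms over a basis of the whole of $\mathbb R^{N+1}$ is
\[
-b\tr B+2\sum_{r\ne j}B_rB_j\langle J_rp_r,J_jp_j\rangle .
\]
From it we have to subtract the value at $a=x$, which is $b^2-2\tr(B\Gamma)^2$.

Write $p_r=\sum_j\Gamma_{rj}J_jx+h_r$, with $h_r$ horizontal. The multiplication rules of the quaternions give
\[
\langle J_rp_r,J_jp_j\rangle=\Gamma_{rr}\Gamma_{jj}-\Gamma_{rj}^2+\langle J_rh_r,J_jh_j\rangle\qquad(r\ne j).
\]
Since $\sum_{r\ne j}B_rB_j(\Gamma_{rr}\Gamma_{jj}-\Gamma_{rj}^2)=b^2-\tr(B\Gamma)^2$, the last two terms of \eqref{eq:jac} contribute $-bb'+c$, where
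\[
c=2\sum_{r\ne j}B_rB_j\langle J_rh_r,J_jh_j\rangle .
\]
As $d^2-dN=-dq$, formula \eqref{eq:TX} follows. If $n=0$ the vectors $h_r$ vanish. In general $|h_r|^2\le\Gamma_{rr}(1-\Gamma_{rr})$ and $c\le\frac43(\sum|B_r||h_r|)^2$, and the Cauchy--Schwarz inequality gives \eqref{eq:c}.
\end{proof}

\section{Stable compact minimal submanifolds of the homogeneous spheres}

We first deal with the Berger spheres.

\begin{theorem}\label{thm:berger}
Let $0<d<N$ and $l=\min\{d,k\}$.
\begin{enumerate}[(i)]
\item If $t>l/(d+l)$, then $\Sp^N_t$ has no stable $d$-varifolds.
\item If $t=l/(d+l)$ and $k\in\{3,7\}$, a compact minimal submanifold $\Sigma^d$ of $\Sp^N_t$ is stable if and only if it is a linear sphere.
\end{enumerate}
In particular, $\Sp^N_t$ has a stable compact minimal submanifold if and only if $t\le1/2$.
\end{theorem}

\begin{proof}
If $t>l/(d+l)$, then $(1-t_*)v/t_*<d$ for every plane. So $T_Z<0$ by Proposition~\ref{prop:Z}, and (i) follows from \eqref{eq:avg}.

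Suppose that $t=l/(d+l)$ and that $\Sigma$ is stable. Then $T_Z\le0$, and \eqref{eq:avg} forces $v=l$ on every tangent plane of $\Sigma$. If $d<k$, then $\Sigma$ lies in a fibre. The fibre is a round sphere, and $\Sigma$ is unstable in it by \cite{S}. So $d\ge k$, and the vertical distribution is tangent to $\Sigma$.

The leaves of this distribution in $\Sigma$ cover fibres, which are simply connected. Hence $\Sigma$ is the pullback of the Hopf bundle by an immersion of a compact manifold $\Sigma'$ of dimension $d-k$ into the base. The volume of such a pullback is a fixed multiple of the volume of $\Sigma'$. Thus $\Sigma'$ is either a point or a stable minimal submanifold of the base. There are none in $\Sp^8$ \cite{S}, and the only ones in $\mathbb{HP}^n$ are the quaternionic projective subspaces \cite{O}. So $\Sigma$ is a linear sphere. The converse is Proposition~\ref{prop:linear}.

Finally, $l/(d+l)\le1/2$ for every $d$, and the fibres are stable when $t\le1/2$.
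\end{proof}

\begin{theorem}\label{thm:hom}
A homogeneous sphere $\Sp^N$ of positive curvature and pinching greater than $1/5$ has no stable $d$-varifolds, $0<d<N$. In particular, it has no stable compact minimal submanifolds. For every odd $N\ge3$ there is a homogeneous metric on $\Sp^N$ with pinching $1/5$ and a stable closed geodesic.
\end{theorem}

\begin{proof}
The last assertion is given by the Hopf fibres of $\Sp^{2n+1}_{1/2}$, whose curvature ranges over $[1/2,5/2]$ (see \cite{TU}).

The round metrics are covered by \cite{LS}, and the metrics $g_t$ by Lemma~\ref{lem:pinch}(i) and Theorem~\ref{thm:berger}. By \eqref{eq:avg}, it remains to show that $T_X<0$ on every plane for the metrics $g_{\mathbf t}$. Put
\[
\varepsilon=\max\{t_3-1,0\},\qquad\beta=\max\{(1-t_1)/t_1,0\}.
\]

\smallskip
\textbf{Claim 1}: \emph{$B$ has the same signature as $E$, and $-\varepsilon I\le B\le\beta I$. If $E$ is semidefinite, then}
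\begin{equation}\label{eq:semi}
T_X(\Pi)\le-(d-b)(q+b').
\end{equation}

For $0<\sigma\le1$, the matrix $(I-\sigma E\Gamma)^{-1}E$ is symmetric and has the rank of $E$. It tends to $E$ as $\sigma\to0$, so it has the signature of $E$.

With $\Gamma$ fixed we have $\dot B=(I-E\Gamma)^{-1}\dot E\,(I-\Gamma E)^{-1}$, so $B$ increases with $E$. The bounds follow by comparing $E$ with $-\varepsilon I$ and with $\max\{1-t_1,0\}I$.

If $B$ is semidefinite, then $bb'\ge0$ and \eqref{eq:c} gives $c\le2bb'$. Substituting in \eqref{eq:TX} we obtain \eqref{eq:semi}.

\smallskip
\textbf{Claim 2}: \emph{$T_X<0$ if $n\ge1$.}

By Lemma~\ref{lem:pinch}(i), $\beta<1$ and $\varepsilon<1/4$. So \eqref{eq:Gamma} gives $b\le\beta d<d$ and $b'\ge-\varepsilon q>-q$. If $E$ is semidefinite, the claim follows from \eqref{eq:semi}.

Assume now that $t_1<1<t_3$. Splitting $B$ into its positive and negative parts, we write $b=b_+-b_-$ and $b'=b'_+-b'_-$. Each part has rank at most two, so
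\[
b_+\le\beta\min\{d,2\},\qquad b'_-\le\varepsilon\min\{q,2\}.
\]
From \eqref{eq:TX} and \eqref{eq:c},
\[
T_X\le-q(d-b_++b_-)-b'_+\bigl(d-\tfrac13b_+-\tfrac73b_-\bigr)+b'_-\bigl(d+\tfrac73b_++\tfrac13b_-\bigr).
\]
Since $\frac13b_++\frac73b_-\le\frac7{12}\tr\Gamma\le d$ and $b'_-\le q$, it follows that
\[
T_X\le-q(d-b_+)+\varepsilon\min\{q,2\}\bigl(d+\tfrac73b_+\bigr).
\]
We recall that $d+q\ge7$, and distinguish four cases.
\begin{itemize}
\item If $d\le2$, then $T_X\le d\bigl(-5(1-\beta)+\frac{20}3\varepsilon\bigr)$, which is negative by Lemma~\ref{lem:pinch}(ii).
\item If $d=3$, then $T_X\le-4+\frac{23}6<0$.
\item If $d=4$, then $T_X\le-6+\frac{13}3<0$.
\item If $d\ge5$, then $T_X\le q\bigl(\frac{19}6-\frac34d\bigr)<0$.
\end{itemize}

\smallskip
\textbf{Claim 3}: \emph{$T_X<0$ if $n=0$.}

We scale the metric so that $t_3=1$. Then $E\ge0$, $B\ge0$ and $c=0$. The matrix $\Gamma$ is the projection onto $\Pi$, written in the basis $J_rx$.

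If $d=2$, let $e_1\ge e_2$ be the eigenvalues of the restriction of the quadratic form $E$ to $\Pi$. Then $e_r\le1-t_r$, and by Lemma~\ref{lem:pinch}(iii),
\[
b=\sum_{r=1}^2\frac{e_r}{1-e_r}\le\frac1{t_1}+\frac1{t_2}-2<2 .
\]
So $T_X<0$ by \eqref{eq:semi}.

If $d=1$, write $\Gamma=pp^\top$ with $|p|=1$, and let $e=p^\top Ep\le1-t_1$. Then $B=E+Epp^\top E/(1-e)$, and hence
\[
b=\frac e{1-e},\qquad b'=\tr E+\frac{|Ep|^2-e}{1-e}\ge\tr E-e .
\]
Now \eqref{eq:TX} and Lemma~\ref{lem:pinch}(iii) give
\[
(1-e)\,T_X\le5e-2-\tr E\le t_2+t_3-4t_1<0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
Let $M^N$ be a compact, simply connected, strictly $1/4$-pinched homogeneous manifold. Then $M$ has no stable $d$-varifolds for $0<d<N$. The same is true for every metric in a $C^2$-neighbourhood of the given one.
\end{corollary}

\begin{proof}
By the sphere theorem $M$ is homeomorphic to a sphere, so Theorem~\ref{thm:hom} applies. In each case of its proof, one of the functions $T_X$, $T_Z$ is negative on a compact bundle of planes (for a round metric, $T_X=-dq$). With the vector fields fixed, these functions depend continuously on the $2$-jet of the metric.
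\end{proof}

\section{The case of surfaces in three-manifolds}

In this section the metric is arbitrary. We need the following result of G.~Martens \cite{Ma} and M.~Ross \cite{Ross}. \emph{Let $\widetilde\Sigma$ be a compact Riemann surface of genus $\gamma$, and let $\iota$ be an antiholomorphic involution of it without fixed points. Then there is a holomorphic map $\phi:\widetilde\Sigma\to\Sp^2$, of degree at most $\gamma+1$, with $\phi\circ\iota=-\phi$.} The use of these maps in the stability inequality is due to Ross; see also A.~Ros \cite{Ros}.

\begin{theorem}\label{thm:three}
A compact, simply connected, strictly $1/4$-pinched three-manifold $M$ has no stable closed geodesics and no stable compact immersed minimal surfaces.
\end{theorem}

\begin{proof}
We scale the metric so that $1<K<4$. By Klingenberg's estimate \cite{K}, the injectivity radius is greater than $\pi/2$.

The first two cases are classical. A closed geodesic has length $L>\pi$, and its normal holonomy is a rotation by an angle of at most $\pi$. So it has a unit normal field $V$ with $|\nabla V|\le\pi/L<1$, and it is unstable. A two-sided minimal surface is unstable because the Ricci curvature is positive.

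Let $\Sigma$ be a stable one-sided minimal surface. Let $\widetilde\Sigma$ be its orientable double covering, with genus $\gamma$, deck transformation $\iota$ and unit normal $\nu$. Normal fields of $\Sigma$ correspond to functions on $\widetilde\Sigma$ that are odd under $\iota$. The Gauss equation reads $|\sigma|^2=2K(T\Sigma)-2K_\Sigma$, where $\sigma$ is the second fundamental form and $K_\Sigma$ is the Gauss curvature. Using the components of $\phi$ as test functions,
\[
8\pi(\gamma+1)\ge\int_{\widetilde\Sigma}|\nabla\phi|^2\ge\int_{\widetilde\Sigma}\bigl(|\sigma|^2+\Ric(\nu)\bigr)>4\Area(\widetilde\Sigma)+8\pi(\gamma-1).
\]
Hence $\Area(\Sigma)<2\pi$.

On the other hand, compact embedded surfaces of $M$ are two-sided, so some point $p\in M$ has $m\ge2$ preimages in $\Sigma$. Let $r$ be the distance to $p$. Consider the field $F=\cot r\,\nabla r$ on $\{0<r\le\pi/2\}$, extended by zero. By the Hessian comparison theorem, on this region
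\[
\diver_\Sigma F\ge(\cot^2r-1)\bigl(2-|\nabla^\Sigma r|^2\bigr)-\frac{|\nabla^\Sigma r|^2}{\sin^2r}=2\cot^2r\,\bigl(1-|\nabla^\Sigma r|^2\bigr)-2\ge-2 .
\]
We integrate over $\{r>\rho\}$ and let $\rho\to0$. Since $\Sigma$ is minimal, we obtain $2\pi m\le2\Area(\Sigma)$. So $\Area(\Sigma)\ge2\pi$, which is a contradiction.
\end{proof}

\end{document}
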